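\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the Sample-Path Large Deviations for L\'evy Processes and Random Walks with Lognormal-Type Increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Su and Rhee gave an extended large deviation principle (extended LDP) in the $J_1$ topology for L\'evy processes and random walks with lognormal-type increments, in which the cost of a step function is its number of jumps.
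We give a short, self-contained proof.
After a single truncation at a level slightly below $n$, Doob's inequality disposes of the small jumps, and both bounds are obtained by counting the remaining ones.
The proof also determines the exact range of the theorem.
The upper bound holds under the original tail assumption.
The lower bound holds if and only if the jump measure satisfies a local condition, which the original proof uses and which the standard examples satisfy.
A counterexample shows that the tail assumption alone does not imply this condition.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem of Su and Rhee \cite{SR}.
Let $X$ be a L\'evy process without negative jumps whose L\'evy measure satisfies $\nu[x,\infty)=\exp(-r(\log x))$, where $r$ is regularly varying with index $\gamma>1$.
The lognormal tail has $\gamma=2$.
We study the paths $\bar X_n(t)=(X(nt)-nt\,\E X(1))/n$, $t\in[0,1]$, and the corresponding paths $\bar W_n$ of a random walk with step distribution $\nu$.

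Large deviations of heavy-tailed sums are typically caused by a few big increments; see \cite{Nagaev,DDS} for the theory of the endpoint.
At the level of paths, \cite{HLMS} treated events caused by one big jump.
Events that need several jumps were treated in \cite{RBZ} for regularly varying tails and in \cite{BBRZ} for Weibull tails.
Lognormal-type tails lie between these two classes.
For them, the main theorem of \cite{SR} asserts that, with $a_n=r(\log n)$,
\begin{equation}\label{eq:intro}
-\inf_{A^\circ}I
\le\liminf_{n\to\infty}\frac{\log\P(\bar X_n\in A)}{a_n}
\le\limsup_{n\to\infty}\frac{\log\P(\bar X_n\in A)}{a_n}
\le-\lim_{\epsilon\downarrow0}\inf_{A^\epsilon}I .
\end{equation}
Here $A^\circ$ and $A^\epsilon$ are the interior and the $\epsilon$-fattening of $A$ in the $J_1$ metric.
The rate $I$ counts the jumps of a non-decreasing step function with no jump at $0$ or $1$, and is infinite on all other paths.

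The proof in \cite{SR}, the only earlier one we know of, follows the scheme of \cite{BBRZ}.
For each $k$, it derives an extended LDP for the sizes of the $k$ largest jumps and lifts it to paths.
It controls the rest of the process with the inequalities of Chernoff, Bernstein and Etemadi and a sample-path LDP for light tails.
An approximation theorem then justifies letting $k\to\infty$.
Random walks need a second argument, based on order statistics and a coupling of the jump times.

Our proof needs no ranking of the jumps, no auxiliary LDP and no approximation theorem.
We call a jump \emph{big} if its size is at least
\[
c_n=n/a_n^2 .
\]
This level is high enough that a big jump already has the full cost $e^{-(1+o(1))a_n}$, because $\log c_n\sim\log n$.
It is low enough that the other jumps move $\bar X_n$ by $\epsilon$ only with probability $O(e^{-\epsilon a_n^2/2})$, which is negligible at speed $a_n$.
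The upper bound is then the probability of at least $k$ big jumps, and the lower bound is the probability of one configuration of $k$ big jumps.
The same argument applies to random walks.

The tools are classical.
Truncation followed by an exponential Markov inequality is the standard method for heavy-tailed sums \cite{Nagaev}, and Cline and Hsing \cite{CH} apply it to the endpoint when the logarithm of the tail is slowly varying, as it is here.
Splitting a path at jumps of size $\delta n$ appears in \cite{HLMS,WR}.
Discarding a superexponentially small remainder is the idea of exponential equivalence \cite[Section~4.2.2]{DZ}.
Our contribution is to observe that one level $c_n$ serves all $k$ and $\epsilon$ at once, so that these tools prove the whole theorem.

One point in the statement has to be corrected: \emph{under the tail assumption alone, the lower bound in \eqref{eq:intro} is false}.
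That bound requires jumps of approximately prescribed sizes, and the tail assumption does not supply them.
What is missing is the local condition
\begin{equation}\label{eq:L}\tag{L}
\liminf_{n\to\infty}\frac{\log\nu(nu,nv)}{r(\log n)}\ge-1
\qquad\text{for all }0<u<v<\infty,
\end{equation}
where $\nu(nu,nv)$ is the mass of the open interval.
The proof in \cite{SR} also uses \eqref{eq:L}.
It is derived in \cite[Section~4.6.1]{SR} from the claim that $r(\log(nv))-r(\log(nu))\to\infty$, which is true in the usual examples but does not follow from regular variation.
We prove the upper bound with no added hypothesis, and we prove that the lower bound is \emph{equivalent} to \eqref{eq:L}.
Our theorems therefore cover every $\nu$ for which the assertion of \cite{SR} is true.

Section~\ref{sec:prelim} fixes the notation.
Sections~\ref{sec:levy} and~\ref{sec:rw} state the theorems for L\'evy processes and random walks, and Section~\ref{sec:counter} gives the counterexample.
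The proofs are collected in Section~\ref{sec:proofs}.
We do not revisit the further results of \cite{SR} on the $M_1'$ topology, on multi-dimensional processes, and on the failure of the standard LDP.

\section{Preliminaries}\label{sec:prelim}

The two lemmata of this section are routine and are proved in Section~\ref{sec:pf-prelim}.
Let $\D$ be the space of real c\`adl\`ag functions on $[0,1]$, with the supremum norm $\|\cdot\|$ and the $J_1$ metric
\[
d(\xi,\zeta)=\inf_{\lambda\in\Lambda}\Big(\sup_{t\in[0,1]}|\lambda(t)-t|\vee\|\xi\circ\lambda-\zeta\|\Big)\le\|\xi-\zeta\|,
\]
where $\Lambda$ is the set of increasing homeomorphisms of $[0,1]$.
Write $A^\epsilon=\{\xi:d(\xi,A)\le\epsilon\}$.
Let $\tilde\D_{\leqslant k}$ consist of the paths
\[
\sum_{i=1}^j x_i\one_{[t_i,1]},\qquad 0\le j\le k,\quad x_i>0,\quad 0<t_1<\dots<t_j\le1,
\]
and let $\D_{\leqslant k}$ consist of those among them that have no jump at $1$.
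With $\min\emptyset=\infty$, the rate functions of \cite{SR} are
\[
I(\xi)=\min\{k\ge0:\xi\in\D_{\leqslant k}\},\qquad
\tilde I(\xi)=\min\{k\ge0:\xi\in\tilde\D_{\leqslant k}\}.
\]

\begin{lemma}\label{lem:paths}
\emph{(a)} The functions $I$ and $\tilde I$ are lower semicontinuous.

\emph{(b)} For $0<u<v$, the set $G_{u,v}$ of paths having a jump with size in $(u,v)$ is open.

\emph{(c)} Let $0<t_1<\dots<t_k\le1$ and $0<s_1<\dots<s_k\le1$, where $s_k=1$ if and only if $t_k=1$. Then
\[
d\Big(\sum_{i=1}^k x_i\one_{[t_i,1]},\ \sum_{i=1}^k y_i\one_{[s_i,1]}\Big)
\le\max_{i\le k}|s_i-t_i|\vee\sum_{i=1}^k|x_i-y_i| .
\]
\end{lemma}

The following notion is due to Borovkov and Mogul'skii \cite{BM}.

\begin{definition}
Random elements $\Xi_n$ of $(\D,d)$ satisfy the \emph{extended LDP} with speed $a_n\to\infty$ and lower semicontinuous rate function $H:\D\to[0,\infty]$ if
\begin{align}
\limsup_{n\to\infty}a_n^{-1}\log\P(\Xi_n\in F)&\le-\lim_{\epsilon\downarrow0}\inf_{F^\epsilon}H
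&&\text{for every closed }F,\label{eq:UB}\\
\liminf_{n\to\infty}a_n^{-1}\log\P(\Xi_n\in G)&\ge-\inf_{G}H
&&\text{for every open }G.\label{eq:LB}
\end{align}
\end{definition}

In what follows, $\nu$ is either a L\'evy measure on $(0,\infty)$ or a probability measure on $[0,\infty)$.

\begin{assumption}\label{ass:tail}
As $x\to\infty$, $-\log\nu[x,\infty)\sim r(\log x)$, where $r$ is regularly varying with index $\gamma>1$.
\end{assumption}

This includes both hypotheses of \cite{SR}, namely $\nu[x,\infty)=e^{-r(\log x)}$ for L\'evy processes and $\nu(x,\infty)=e^{-r(\log x)}$ for random walks.
For large $n$, set
\[
a_n=r(\log n),\qquad c_n=n/a_n^2,\qquad m_n=n\,\nu[c_n,\infty),\qquad
\beta_n=\int_{[c_n,\infty)}x\,\nu(dx).
\]

\begin{lemma}\label{lem:scales}
Under Assumption~\ref{ass:tail}, $\int x^2\nu(dx)<\infty$, and as $n\to\infty$,
\[
\log n=o(a_n),\qquad c_n=o(n),\qquad n=o(c_n^2),\qquad \beta_n\to0,\qquad m_n=e^{-(1+o(1))a_n}.
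\]
\end{lemma}

We use three textbook facts and no other outside results.
First, if $r$ is regularly varying with index $\gamma$, then $\log r(y)/\log y\to\gamma$ as $y\to\infty$, and $r(y')\sim r(y)$ whenever $y'\sim y\to\infty$ \cite[Theorem~1.2.1 and Proposition~1.3.6]{BGT}.

Second, let $X$ be a L\'evy process with Gaussian variance $\sigma^2$ and L\'evy measure $\nu$ on $(0,\infty)$.
The times and sizes of its jumps form a Poisson random measure with intensity $dt\times\nu$.
Removing the jumps of size at least $c$ and then centering gives a L\'evy process $M$, which is a martingale and satisfies
\begin{equation}\label{eq:LK}
\log\E e^{\theta M(t)}=t\Big(\frac{\sigma^2\theta^2}{2}+\int_{(0,c)}(e^{\theta x}-1-\theta x)\,\nu(dx)\Big)
\end{equation}
for all real $\theta$ \cite[Theorems~19.2 and~25.17]{Sato}.

Third, for a c\`adl\`ag martingale $M$ and $\theta,z>0$, Doob's inequality for the submartingales $e^{\pm\theta M}$ gives
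\begin{equation}\label{eq:doob}
\P\Big(\sup_{t\le n}|M(t)|>z\Big)\le e^{-\theta z}\big(\E e^{\theta M(n)}+\E e^{-\theta M(n)}\big).
\end{equation}

\section{Main Results}\label{sec:main}

\subsection{Extended LDP for L\'evy processes}\label{sec:levy}

Let $X$ be a L\'evy process with arbitrary drift, Gaussian variance $\sigma^2\ge0$, and L\'evy measure $\nu$ on $(0,\infty)$.
Put
\[
\bar X_n(t)=\frac1n\big(X(nt)-nt\,\E X(1)\big),\qquad t\in[0,1].
\]

\begin{theorem}\label{thm:levy}
Under Assumption~\ref{ass:tail}, $\bar X_n$ satisfies the upper bound \eqref{eq:UB} with rate function $I$ and speed $r(\log n)$.
It satisfies the lower bound \eqref{eq:LB}, and hence the extended LDP in $(\D,d)$, with this rate function and speed if and only if \eqref{eq:L} holds.
\end{theorem}

\begin{remark}
Under Assumption~\ref{ass:tail}, condition \eqref{eq:L} holds whenever
\[
\limsup_{x\to\infty}\frac{\nu[hx,\infty)}{\nu[x,\infty)}<1\qquad\text{for every }h>1 .
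\]
Indeed, for $u<w<v$ there is then a $c>0$ such that, for large $n$,
\[
\nu(nu,nv)\ge\nu[nw,\infty)-\nu[nv,\infty)\ge c\,\nu[nw,\infty)=e^{-(1+o(1))a_n}.
\]
The ratio above tends to $0$ if $\nu[x,\infty)\sim Cx^\beta(\log x)^\kappa e^{-\lambda(\log x)^\gamma}$ with $C,\lambda>0$, $\gamma>1$ and $\beta,\kappa$ real.
This class contains every lognormal distribution and the parametric family considered in \cite{SR}.
\end{remark}

\subsection{Extended LDP for random walks}\label{sec:rw}

Let $Z_1,Z_2,\dots$ be i.i.d.\ with distribution $\nu$ on $[0,\infty)$, and put
\[
\bar W_n(t)=\frac1n\sum_{j=1}^{\lfloor nt\rfloor}(Z_j-\E Z_1),\qquad t\in[0,1].
\]
The last step occurs exactly at $t=1$, so $\tilde I$ takes the place of $I$.

\begin{theorem}\label{thm:rw}
Under Assumption~\ref{ass:tail}, $\bar W_n$ satisfies the upper bound \eqref{eq:UB} with rate function $\tilde I$ and speed $r(\log n)$.
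It satisfies the lower bound \eqref{eq:LB}, and hence the extended LDP in $(\D,d)$, with this rate function and speed if and only if \eqref{eq:L} holds.
\end{theorem}

\subsection{Failure of the lower bound without the local condition}\label{sec:counter}

The counterexample is a variant of the St.~Petersburg distribution.
Fix $\gamma>1$.
Let $N$ be integer valued with $\P(N\ge j)=e^{-j^\gamma}$ for $j\ge0$, and let $U$ be an independent random variable with values in $[1,1.1]$.
Let $\nu$ be the law of $2^NU$, used both as a L\'evy measure and as a step distribution.

\begin{proposition}\label{prop:counter}
The functions $y\mapsto-\log\nu[e^y,\infty)$ and $y\mapsto-\log\nu(e^y,\infty)$ are regularly varying with index $\gamma$.
The open set $G=G_{4,5}\cap G_{6,7}$ has $\inf_GI=\inf_G\tilde I=2$, but
\[
\P(\bar X_n\in G)=\P(\bar W_n\in G)=0\qquad\text{for all large }n.
\]
\end{proposition}

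Thus $\nu$ meets the hypotheses of \cite{SR} exactly, and the lower bound fails.
Since $U$ may have a smooth density, assuming that $r$ is smooth would not repair the statement.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs for Section~\ref{sec:prelim}}\label{sec:pf-prelim}

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
(a) We must show that $\tilde\D_{\leqslant k}$ and $\D_{\leqslant k}$ are closed.
Both are invariant under time changes, so it suffices to consider uniform limits.
A path in $\D$ belongs to $\tilde\D_{\leqslant k}$ exactly when it vanishes at $0$, is non-decreasing, and takes at most $k+1$ values.
Uniform limits preserve these properties, and they preserve continuity at $1$.

(b) Time changes preserve jump sizes, and a uniform perturbation of size $\epsilon$ changes each jump by at most $2\epsilon$.

(c) Use the piecewise linear $\lambda\in\Lambda$ with $\lambda(s_i)=t_i$ for all $i$.
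\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scales}]
Since $r(y)=y^{\gamma+o(1)}$ with $\gamma>1$, we have $\nu[x,\infty)\le x^{-3}$ for large $x$, so $\int x^2\nu(dx)<\infty$.
Also $a_n=(\log n)^{\gamma+o(1)}$, which gives the first three relations, and $\beta_n\to0$ because $c_n\to\infty$.
Finally, $\log c_n\sim\log n$, so $-\log\nu[c_n,\infty)\sim r(\log c_n)\sim a_n$.
The factor $n$ in $m_n$ is $e^{o(a_n)}$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:levy}}\label{sec:pf-levy}

Call a jump of $X$ \emph{big} if its size is at least $c_n$.
Let $K_n$ be the number of big jumps during $(0,n]$, and let
\[
J_n(t)=\frac1n\sum_{0<s\le nt}\Delta X(s)\,\one\{\Delta X(s)\ge c_n\},\qquad t\in[0,1].
\]
Then $K_n$ is Poisson with mean $m_n$.
Almost surely $X$ does not jump at time $n$, so $I(J_n)=K_n$.
The next lemma allows us to replace $\bar X_n$ by $J_n$.

\begin{lemma}\label{lem:small}
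For each $\epsilon>0$ and all large $n$,
\[
\P(\|\bar X_n-J_n\|>\epsilon)\le4e^{-\epsilon a_n^2/2}.
\]
\end{lemma}

\begin{proof}
Let $M_n$ be the martingale obtained from $X$ by removing the big jumps and centering.
Then $\bar X_n(t)-J_n(t)=M_n(nt)/n-t\beta_n$.
Since $e^y-1-y\le y^2$ for $|y|\le1$, formula \eqref{eq:LK} and Lemma~\ref{lem:scales} give
\begin{equation}\label{eq:mgf}
\log\E e^{\pm M_n(n)/c_n}\le\frac{n}{c_n^2}\Big(\sigma^2+\int x^2\nu(dx)\Big)\longrightarrow0 .
\end{equation}
For large $n$ we thus have $\E e^{\pm M_n(n)/c_n}\le2$ and $\beta_n\le\epsilon/2$.
By \eqref{eq:doob} with $\theta=1/c_n$,
\[
\P(\|\bar X_n-J_n\|>\epsilon)\le\P\Big(\sup_{t\le n}|M_n(t)|>\frac{n\epsilon}2\Big)
\le4e^{-n\epsilon/(2c_n)}=4e^{-\epsilon a_n^2/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levy}]
\emph{Upper bound.}
Let $F$ be closed, let $\ell=\lim_{\epsilon\downarrow0}\inf_{F^\epsilon}I\in\{0,1,\dots,\infty\}$, and fix an integer $k$ with $0\le k\le\ell$.
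As the finite values of $I$ are integers, there is an $\epsilon>0$ such that $I\ge k$ on $F^\epsilon$.
If $\bar X_n\in F$ and $\|\bar X_n-J_n\|\le\epsilon$, then $J_n\in F^\epsilon$, and so $K_n\ge k$.
Moreover,
\begin{equation}\label{eq:count}
\P(K_n\ge k)\le\E\binom{K_n}{k}\le m_n^k .
\end{equation}
By Lemmata~\ref{lem:scales} and~\ref{lem:small}, for large $n$,
\[
\P(\bar X_n\in F)\le m_n^k+4e^{-\epsilon a_n^2/2}=e^{-(k+o(1))a_n}.
\]
Take $k=\ell$ if $\ell$ is finite, and let $k\to\infty$ otherwise.

\smallskip
\emph{Lower bound under \eqref{eq:L}.}
Let $G$ be open, and let $\xi\in G$ have $I(\xi)=k<\infty$.
Write $\xi=\sum_{i=1}^kx_i\one_{[t_i,1]}$ with $x_i>0$ and $0<t_1<\dots<t_k<1$.
Choose $\epsilon>0$ such that $G$ contains the closed ball of radius $2\epsilon$ about $\xi$.
Then choose $\delta>0$ smaller than every $x_i$ and with $k\delta\le\epsilon$.
Put
\[
j_i=\lceil nt_i\rceil,\qquad B_i=\big(n(x_i-\delta),\,n(x_i+\delta)\big).
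\]
For large $n$ we have $1/n\le\epsilon$, $j_1<\dots<j_k<n$, and $B_i\subset[c_n,\infty)$ for all $i$.
Let $E_n$ be the event that $K_n=k$ and that, for each $i$, the $i$th big jump occurs during $(j_i-1,j_i]$ and has size in $B_i$.
This event prescribes one Poisson point in each of $k$ disjoint boxes, and none in the rest of $(0,n]\times[c_n,\infty)$.
Since $m_n\to0$, condition \eqref{eq:L} gives
\begin{equation}\label{eq:config}
\P(E_n)=e^{-m_n}\prod_{i=1}^k\nu(B_i)\ge e^{-(k+o(1))a_n}.
\end{equation}
On $E_n$, the jump times of $J_n$ are within $1/n$ of those of $\xi$, and the jump sizes are within $\delta$.
Hence $d(\xi,J_n)\le\epsilon$ on $E_n$ by Lemma~\ref{lem:paths}(c), and Lemma~\ref{lem:small} yields
\[
\P(\bar X_n\in G)\ge\P(E_n)-4e^{-\epsilon a_n^2/2}\ge e^{-(k+o(1))a_n}.
\]
Optimizing over $\xi\in G$ proves \eqref{eq:LB}.

\smallskip
\emph{Necessity of \eqref{eq:L}.}
The set $G_{u,v}$ is open, $\inf_{G_{u,v}}I=1$, and $\P(\bar X_n\in G_{u,v})\le n\,\nu(nu,nv)$.
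Since $\log n=o(a_n)$, the lower bound for $G_{u,v}$ implies \eqref{eq:L}.
\end{proof}

\begin{remark}
One may also allow negative jumps, provided $\int_{(-\infty,-1)}e^{\eta|x|}\nu(dx)<\infty$ for some $\eta>0$.
They become part of $M_n$, and the integral in \eqref{eq:LK} extends over $(-\infty,c_n)$.
For $x<0$ and $|\theta|\le\eta/2$ we have $e^{\theta x}-1-\theta x\le\theta^2x^2e^{\eta|x|/2}$, so only the constant in \eqref{eq:mgf} changes.
\end{remark}

\subsection{Proofs for Section~\ref{sec:rw}}

\begin{proof}[Proof of Theorem~\ref{thm:rw}]
Call a step big if it is at least $c_n$.
Let $K_n$ be the number of big steps among $Z_1,\dots,Z_n$, and let $J_n(t)=n^{-1}\sum_{j\le nt}Z_j\one\{Z_j\ge c_n\}$.
Then $K_n$ is binomial with mean $m_n$, and $\tilde I(J_n)=K_n$.
We check each estimate of Section~\ref{sec:pf-levy} in this setting.

Put $Y_j=Z_j\one\{Z_j<c_n\}$ and $M_n(t)=\sum_{j\le t}(Y_j-\E Y_j)$.
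Then
\[
\bar W_n(t)-J_n(t)=M_n(nt)/n-\beta_n\lfloor nt\rfloor/n .
\]
Since $|Y_j-\E Y_j|\le c_n$, the inequality $e^y\le1+y+y^2$ for $|y|\le1$ gives
\[
\log\E e^{\pm M_n(n)/c_n}\le n\log\big(1+c_n^{-2}\operatorname{Var}Y_1\big)\le\frac n{c_n^2}\,\E Z_1^2\longrightarrow0 .
\]
This replaces \eqref{eq:mgf}, so Lemma~\ref{lem:small} holds for $\bar W_n$.
As $\E\binom{K_n}k=\binom nk(m_n/n)^k$, the estimate \eqref{eq:count} also holds.
The upper bound follows as before.

In the lower bound, $t_k=1$ is now allowed.
Define $j_i$, $B_i$ and $E_n$ as before, so that $E_n$ says that $Z_{j_i}\in B_i$ for each $i$ and that the other $n-k$ steps are not big.
On $E_n$ the jump times of $J_n$ are $j_i/n$.
For large $n$ we have $j_k=n$ if and only if $t_k=1$, so Lemma~\ref{lem:paths}(c) still applies.
In place of \eqref{eq:config},
\[
\P(E_n)=\Big(1-\frac{m_n}n\Big)^{n-k}\prod_{i=1}^k\nu(B_i)\ge(1-m_n)\prod_{i=1}^k\nu(B_i)\ge e^{-(k+o(1))a_n},
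\]
and the lower bound follows as before.

For necessity, let $u<w<v$.
The jumps of $\bar W_n$ are $(Z_j-\E Z_1)/n$, so $\P(\bar W_n\in G_{u,w})\le n\,\nu(nu,nv)$ once $\E Z_1\le n(v-w)$.
The lower bound for $G_{u,w}$ therefore implies \eqref{eq:L}.
\end{proof}

\subsection{Proofs for Section~\ref{sec:counter}}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
For $j\ge0$ and $2^j\le x<2^{j+1}$,
\[
e^{-(j+1)^\gamma}\le\nu(x,\infty)\le\nu[x,\infty)\le e^{-j^\gamma}.
\]
Both functions in the statement are therefore asymptotic to $(y/\log2)^\gamma$, and so are regularly varying with index $\gamma$.
Every path in $G$ has at least two jumps, and $G$ meets $\D_{\leqslant2}$, so both infima equal $2$.

Let $n\ge5\,\E Z_1$.
Outside a null set, if $\bar X_n$ or $\bar W_n$ belongs to $G$, then the support of $\nu$ contains points $z\in(4n,5.2n)$ and $z'\in(6n,7.2n)$.
Their ratio $z'/z$ lies in $(1.15,1.8)$.
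But a ratio of two points of the support lies in $[2^j/1.1,\ 1.1\cdot2^j]$ for some integer $j$, and none of these intervals meets $(1.15,1.8)$.
\end{proof}

\end{document}
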